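\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calI}{\mathcal I}
\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}
\newcommand{\case}[1]{\vspace{6pt}\noindent\textit{#1}}
\let\bdy\partial
\DeclareMathOperator{\Seq}{Seq}

\title[Signed Heights of Theta-Curves]{Signed Heights of Theta-Curves and Distances between Sign Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linov proved that the height of a knotoid is the sum of its positive and negative heights. We extend this to all theta-curves and make it quantitative: when the height is positive, any attainable sign sequence of length $\ell$ can be reduced to any minimal one in at most $\ell-1$ steps, none of which increases either signed height. The bound is optimal, already for knotoids. We also determine which pairs of sequences occur as a minimal sequence and an attainable sequence of the same knotoid.
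\end{abstract}

\maketitle

\section{Introduction}

Turaev defined knotoids in \cite{Tur12} and identified them with simple theta-curves. Their height has been bounded by polynomial invariants in \cite{Tur12}, \cite{GuKa17}, and \cite{KIL18}, compared with the crossing number in \cite{KoTa20}, and split into a positive and a negative part by Linov in \cite{Lin20}. This paper strengthens the main theorem of \cite{Lin20}.

\subsection{Theta-Curves and Sign Sequences}

A \emph{theta-curve} $\theta$ is a graph in $S^3$ with three edges $e_0$, $e_+$, and $e_-$, each running from a vertex $v_0$ to a vertex $v_1$. We write $C$ for the knot $e_+\cup e_-$, oriented as in \cite{Lin20}. (The opposite convention only interchanges the two signs.) A \emph{spanning surface} is a Seifert surface $F$ for $C$ that has minimal genus and is transverse to $e_0$. Reading the signs of its intersections with the interior of $e_0$, from $v_0$ to $v_1$, gives a \emph{sign sequence} $\Seq(F)$. For a sign sequence $B$, let $|B|$ be its length and $h_\pm(B)$ its number of terms $\pm$.

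\begin{defn}
The sequences $\Seq(F)$ are the \emph{attainable} sequences of $\theta$. The \emph{height} $h(\theta)$ and the \emph{signed heights} $h_\pm(\theta)$ are the minima of $|B|$ and of $h_\pm(B)$ over attainable $B$. Sequences and surfaces realizing $h(\theta)$ are \emph{minimal}.
\end{defn}

\begin{defn}
Two attainable sequences are \emph{compatible} if they come from spanning surfaces with disjoint interiors. A \emph{chain} of $n$ steps is a list $B_0,\ldots,B_n$ of attainable sequences in which neighbors are compatible. It is \emph{monotone} if $h_+(B_i)$ and $h_-(B_i)$ are both nonincreasing.
\end{defn}

When $C$ is unknotted, $\theta$ is called \emph{simple}, and its spanning surfaces are disks. Simple theta-curves correspond bijectively to knotoids in $S^2$ (\cite{Tur12}). Under this correspondence, the attainable sequences record the crossings of a knotoid diagram with a \emph{shortcut}, an embedded arc joining its endpoints (\cite[Section 2.6]{Lin20}).

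\subsection{Main Results}

Linov proved the following identity for knotoids \cite[Theorem 1.3]{Lin20}. It holds with no hypothesis on $C$.

\begin{thm}\label{thm:sum}
Every theta-curve satisfies $h(\theta)=h_+(\theta)+h_-(\theta)$.
\end{thm}

Linov's proof produces a monotone chain from any attainable sequence to any minimal one. The number of steps depends on how two given disks intersect, and the chain may stay at a nonminimal height for many steps. Theorem \ref{thm:sum} is a consequence of our main result, which controls both features.

\begin{thm}\label{thm:main}
Let $\theta$ be a theta-curve of positive height, $A$ a minimal sequence, and $B$ any attainable sequence. There is a monotone chain
$$B=B_0,B_1,\ldots,B_n=A\qquad\text{with}\qquad n\le |B|-1,$$
in which $|B_{i+1}|<|B_i|$ whenever $B_i$ is not minimal.
\end{thm}

A \emph{shift move} deletes some consecutive pairs $(+,-)$ from a sequence while inserting equally many pairs $(-,+)$, or does the reverse. By \cite[Theorem 1.4]{Lin20}, the minimal sequences of a knotoid are connected by shift moves. On its own, this bounds the number of moves only by the number of rearrangements of a minimal sequence, which can be exponential in the height.

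\begin{cor}\label{cor:shift}
Any two minimal sequences of a theta-curve of height $h\ge1$ are connected, through minimal sequences, by at most $h-1$ shift moves.
\end{cor}

The bound in Theorem \ref{thm:main} is optimal for every height and every length.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}[(a)]
\item For all $\ell\ge h\ge1$, some knotoid of height $h$ has a minimal sequence $A$ and an attainable sequence $B$ of length $\ell$ such that every monotone chain from $B$ to $A$ has at least $\ell-1$ steps.
\item For all $h\ge2$, some knotoid of height $h$ has two minimal sequences that cannot be connected through minimal sequences by fewer than $h-2$ shift moves.
\end{enumerate}
\end{thm}

Thus Corollary \ref{cor:shift}, which concerns a weaker relation than compatibility, is optimal to within one move. We do not decide whether that last move can be saved when $h\ge4$.

Finally, Theorem \ref{thm:sum} has an exact converse.

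\begin{thm}\label{thm:converse}
Given sign sequences $A$ and $B$, there is a knotoid for which $A$ is minimal and $B$ is attainable if and only if $h_+(A)\le h_+(B)$ and $h_-(A)\le h_-(B)$.
\end{thm}

We combine two known operations. One is the exchange of disks used in \cite{Lin20}. The other is the cut-and-paste construction with which Scharlemann and Thompson \cite{ST88} and Kakimizu \cite{Kak92} connected the minimal genus Seifert surfaces of a knot; see also \cite{PS12}. The main new ingredient is an order for these operations that allows them to be counted. Distances between the surfaces themselves can be unbounded (\cite{Kak92}), although for hyperbolic knots they are at most linear in the genus (\cite{CS25}). Our bounds concern sequences and do not depend on $C$.

\subsection{Organization}

Section \ref{sec:background} fixes conventions and recalls two knotoid invariants. In Section \ref{sec:shorten} we show that a nonminimal sequence can always be shortened in one step. Section \ref{sec:distance} bounds the distance between minimal sequences and proves Theorems \ref{thm:sum} and \ref{thm:main}. Section \ref{sec:examples} constructs the knotoids of Theorems \ref{thm:sharp} and \ref{thm:converse}.

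\section{Background on Spanning Surfaces and Knotoids}\label{sec:background}

\subsection{Pairs of Spanning Surfaces}

Let $V$ be the exterior of a thin tubular neighborhood of $C$, and let $e=e_0\cap V$. The torus $\bdy V$ is foliated by meridians of $C$. We regard a spanning surface as properly embedded in $V$, with boundary crossing each meridian once and missing $\bdy e$. Compatible sequences then come from disjoint surfaces. Corners are rounded without comment, and to \emph{push} a surface is to move it so slightly that its sequence does not change.

The \emph{weight} $w(G)$ of a surface $G$ is the number of points in $G\cap e$. Two spanning surfaces $F$ and $F'$ are always taken in general position: they are transverse, so are their boundaries, and $F\cap F'\cap e$ is empty.

For $x\in V-(F\cup F')$, choose a path $\gamma$ in $V$ from the initial point of $e$ to $x$, and set
$$u(x)=\gamma\cdot F-\gamma\cdot F'.$$
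This does not depend on $\gamma$, because the intersection number of a loop with either surface is its linking number with $C$.

For disks, the next lemma is \cite[Lemmas 3.2 and 3.5]{Lin20}, and the proof is the same.

\begin{lem}\label{lem:compatible}
Suppose $F$ and $F'$ are disjoint, with sequences $B$ and $B'$. Then $|u|\le1$. If $|B'|\le|B|$, then $h_\pm(B')\le h_\pm(B)$. If $|B'|=|B|$, the sequences differ by a (possibly trivial) shift move.
\end{lem}

\begin{proof}
Extended to $C$, the two surfaces form a closed connected surface in $S^3$. So $u$ takes two consecutive values, one of which is $0$. Evaluating $u$ at the final point of $e$ shows that the integers $h_+(B)-h_+(B')$ and $h_-(B)-h_-(B')$ differ by at most $1$. If their sum is nonnegative, then so is each of them.

If their sum is $0$, then $u$ vanishes at both ends of $e$. Say $u\in\{0,1\}$, the other case being symmetric. A maximal subarc of $e$ with $u=1$ begins at a positive intersection with $F$ or a negative one with $F'$. It ends at a negative intersection with $F$ or a positive one with $F'$. It therefore contributes the same sign to both sequences, or $(+,-)$ to $B$, or $(-,+)$ to $B'$. This describes a shift move.
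\end{proof}

\subsection{Two Invariants}\label{sec:invariants}

The following will be used only in Section \ref{sec:examples}. For a diagram $K$ of a knotoid $k$ with a shortcut $a$, the \emph{Turaev polynomial} is the sum over Kauffman states
$$\laa K\raa=\sum_s q^{n(s)}z^{a(s)}(-q^2-q^{-2})^{o(s)}.$$
Here $n(s)$ is the number of positive smoothings minus the number of negative ones, $o(s)$ is the number of circles in the state, and $a(s)$ is the algebraic intersection number of its arc with $a$. Up to a monomial factor this is an invariant of $k$, and its span in $z$ is at most $2h(k)$ (\cite[Section 8.3]{Tur12}).

Each crossing determines a loop, the part of $K$ between its two passages through the crossing. The \emph{index} of the crossing is the algebraic intersection number of this loop with any shortcut. For $r\ne0$, the sum $J_r$ of the signs of the crossings of index $r$ is an invariant of $k$ (\cite{KIL18}; see also \cite[Section 5.1]{Lin20}).

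\section{Shortening Attainable Sequences}\label{sec:shorten}

\subsection{Swapping Disks}

A component of $F\cap F'$, whether an arc or a circle, will be called a \emph{curve}. It is \emph{trivial} if it is a circle that is nullhomotopic in $V$. Seifert surfaces of minimal genus are $\pi_1$-injective, so a trivial curve $c$ bounds \emph{trivial disks} $E(c)\subset F$ and $E'(c)\subset F'$. Two trivial disks in the same surface are nested or disjoint, and every curve in a trivial disk is trivial.

If $E(c)$ is innermost, then $(F'-E'(c))\cup E(c)$ is a spanning surface. We say that it is obtained by \emph{swapping $F'$ at $c$}. Pushing it toward the side of $F'$ on which $E(c)$ is attached makes it disjoint from $F'$, so its sequence is compatible with $\Seq(F')$. When we compare it with $F$, we instead push $E(c)$ toward the side of $F$ from which $F'-E'(c)$ arrives. It then meets $F$ exactly in the old curves outside $E'(c)$. Swaps of $F$ are defined symmetrically.

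\subsection{Exchanging Levels}

Cut $F$ and $F'$ along the nontrivial curves, and call the resulting compact connected surfaces \emph{blocks}. The part of a block outside its trivial disks is connected, and $u$ takes values $j-1$ and $j$ on its two sides. We call $j$ the \emph{level} of the block. It can be read off near the boundary of the block, which consists of nontrivial curves and parts of $\bdy V$. Let $G_j\subset F$ and $G_j'\subset F'$ be the unions of the blocks of level $j$.

In a cross section of a nontrivial curve, take coordinates with $F=\{x=0\}$ and $F'=\{y=0\}$, the positive sides being $x>0$ and $y>0$. Then for some $j$,
\begin{equation}\label{eq:model}
\begin{aligned}
G_{j+1}&=\{x=0,\ y\le0\},&\qquad G'_{j+1}&=\{y=0,\ x\ge0\},\\
G_{j}&=\{x=0,\ y\ge0\},& G'_{j}&=\{y=0,\ x\le0\}.
\end{aligned}
\end{equation}
Also, on a meridian that misses $F\cap F'$, the point of $F$ and the point of $F'$ have the same level. So the same levels occur in both surfaces. The highest one will always be denoted by $M$.

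For $t\in\Z$, set
$$P_t=\bigcup_{j>t}G_j\cup\bigcup_{j\le t}G'_j,\qquad Q_t=\bigcup_{j\le t}G_j\cup\bigcup_{j>t}G'_j.$$
Then $P_M=F'$, and $P_t=F$ for sufficiently negative $t$. Moreover,
\begin{equation}\label{eq:weights}
w(P_t)+w(Q_t)=w(F)+w(F').
\end{equation}

\begin{lem}\label{lem:levels}
Suppose there are no trivial curves.
\begin{enumerate}[(a)]
\item Each $P_t$ and each $Q_t$ is the disjoint union of a spanning surface and possibly some closed surfaces.
\item $P_{t-1}$ can be pushed off $P_t$.
\item If $F$ meets $F'$, then $Q_{M-1}$ can be pushed to meet $F'$ in fewer curves than $F$ does.
\item If $F$ and $F'$ are minimal, then the spanning surfaces in (a) are minimal, the closed surfaces miss $e$, and $w(G_j)=w(G'_j)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
In the model \eqref{eq:model}, each of $P_t$ and $Q_t$ is a coordinate axis or the boundary of one of the quadrants $\{x,y<0\}$ and $\{x,y>0\}$. So both are embedded and consistently oriented. Their boundaries cross each meridian once, so each consists of a Seifert surface and closed surfaces. None of the closed surfaces is a sphere, since an innermost curve on a sphere would be trivial. We have $\chi(P_t)+\chi(Q_t)=\chi(F)+\chi(F')$, and discarding closed components does not lower the left side. Hence both Seifert surfaces have minimal genus. This proves (a).

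For (b), push the part of $P_{t-1}$ in $F$ to its positive side and the part in $F'$ to its negative side. In the model this is translation by $(\varepsilon,-\varepsilon)$, and the result misses $P_t$.

For (c), push $Q_{M-1}$ to its positive side. It then meets $F'$ only near the curves outside $G_M$, and $G_M$ contains at least one curve.

In (d), part (a) and \eqref{eq:weights} force $w(P_t)=w(Q_t)=h(\theta)$ for all $t$, and each assertion follows.
\end{proof}

\begin{prop}\label{prop:descent}
Every nonminimal attainable sequence is compatible with a shorter one.
\end{prop}

\begin{proof}
Let $F'$ be a nonminimal spanning surface, and choose a minimal surface $F$ meeting it in as few curves as possible. If the two are disjoint, we are done.

\case{Case 1: There is a trivial curve.}

Let $m$ be the least weight of a trivial disk in either surface. If a disk in $F'$ had weight $m$, then so would an innermost one. Swapping $F$ there would give a minimal surface meeting $F'$ in fewer curves. So all trivial disks in $F'$ have weight greater than $m$, and some innermost $E(c)$ has weight $m$. Swapping $F'$ at $c$ lowers its weight.

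\case{Case 2: There are curves, but none is trivial.}

By Lemma \ref{lem:levels}(c) and the choice of $F$, the spanning surface in $Q_{M-1}$ is not minimal. So $w(Q_{M-1})>w(F)$, and \eqref{eq:weights} gives $w(P_{M-1})<w(F')$. The spanning surface in $P_{M-1}$ can be pushed off $P_M=F'$.
\end{proof}

\section{Comparing Minimal Sequences}\label{sec:distance}

In this section, $h=h(\theta)\ge1$ and both $F$ and $F'$ are minimal. Let $d$ be the least number of steps in a chain of minimal sequences from $\Seq(F')$ to $\Seq(F)$, with $d=\infty$ if there is no such chain. We will show that $d\le h-1$.

A \emph{cluster} is a set of at least two points that has the form $E'(c)\cap e$. Many curves may define the same cluster. A level $j$ is \emph{occupied} if $G'_j$ meets $e$. Let $\Phi$ be the number of clusters and $L$ the number of occupied levels.

\begin{lem}\label{lem:count}
We have $\Phi+L\le h$. If equality holds, then for each occupied level $j$, the set $G'_j\cap e$ is a single point or a cluster.
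\end{lem}

\begin{proof}
Each cluster lies in a single $G'_j$, and two clusters are nested or disjoint. In a set with $n\ge1$ elements, a family of nested or disjoint subsets of size at least $2$ has at most $n-1$ members. If $n\ge2$ and there are $n-1$ members, the whole set must be one of them. Now sum over the occupied levels.
\end{proof}

\subsection{Removing Trivial Curves}

We first show how to remove all trivial curves at the cost of one step for each cluster.

Suppose there is a trivial curve. Let $m$ be the least weight of a trivial disk in either surface, and let $\calI$ be the set of curves $c$ such that $E(c)$ is innermost and has weight $m$. A swap cannot lower the weight of a minimal surface. So if a curve bounds an innermost disk of weight $m$ in one surface, its disk in the other surface also has weight $m$. It follows that $\calI$ is nonempty, that $w(E'(c))=m$ for $c\in\calI$, and that swapping $F'$ at such a curve preserves minimality.

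Assume $m\ge1$. Call $c\in\calI$ \emph{terminal} if no trivial disk of weight $m$ properly contains $E'(c)$. If $c$ is not terminal, let $E'(c^+)$ be the smallest trivial disk properly containing $E'(c)$, and let $N'(c)\subset F'$ be the annulus between $c$ and $c^+$. This annulus misses $e$. Its interior misses $F$, since a curve there would bound a disk of weight $0$ or contradict the choice of $c^+$.

After $E(c)$ is pushed off $F$, the disk $N'(c)\cup E(c)$ has weight $m$ and meets $F$ only in its boundary $c^+$. It can be substituted for $E(c^+)$, so the minimality of $F$ gives $w(E(c^+))=m$. Hence $E(c^+)$ contains exactly one curve of $\calI$, which we denote by $\rho(c)$. Let $N(c)\subset F$ be the annulus between $c^+$ and $\rho(c)$. It misses $e$, and it degenerates to a circle if $\rho(c)=c^+$.

\begin{lem}\label{lem:cycles}
Every periodic point of $\rho$ is a fixed point.
\end{lem}

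\begin{proof}
Suppose $c_1,\ldots,c_r$ are distinct, $r\ge2$, and $\rho(c_i)=c_{i+1}$, with indices modulo $r$. The disks $E(c_i^+)$ meet $e$ in disjoint nonempty sets, so they are disjoint. The annuli $N'(c_i)$ and $N(c_i)$ therefore fit together into an embedded closed connected surface $T$ that misses $e$. Let $Y$ be the component of $S^3-T$ containing the connected set $e\cup\bdy V$, and let $X$ be the other one.

The components of $F-T$ are the interiors of the $E(c_i)$, which meet $e$, and the surface $F_0=F-\bigcup_i E(c_i^+)$, which meets $\bdy V$. So they all lie in $Y$. In particular no $N(c_i)$ is degenerate, since $F$ would cross $T$ there.

Now consider the sphere
$$S=E(c_1)\cup N'(c_1)\cup N(c_1)\cup E(c_2).$$
The connected sets $X$ and $F_0$ both miss $S$. Near $c_1^+$, the sphere coincides with $T$, so $X$ and $F_0$ lie on opposite sides of $S$. But $c_2^+$ misses $S$ and lies in the closures of both, a contradiction.
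\end{proof}

Every orbit of $\rho$ thus ends at a fixed point or a terminal curve. So whenever there is a trivial curve, at least one of the following moves is available.
\begin{enumerate}[I.]
\item If $m\le1$, swap $F'$ at a curve of $\calI$.
\item If $m\ge2$ and $\rho(c)=c$, change $F$ by replacing $N(c)$ with $N'(c)$, pushed off $F'$ toward $E(c)$.
\item If $m\ge2$ and $c$ is terminal, swap $F'$ at $c$.
\end{enumerate}

\begin{lem}\label{lem:moves}
Each move, and more generally each swap of $F'$ at a curve of $\calI$, gives a pair of minimal surfaces with fewer curves. It preserves the nontrivial curves and the topological type, weight, and level of each block. Moves I and II change neither sequence and do not increase $\Phi$. Move III replaces $\Seq(F')$ by a compatible sequence and destroys exactly one cluster, namely $E'(c)\cap e$.
\end{lem}

\begin{proof}
In Move II, the new surface is embedded because the interior of $N'(c)$ misses $F$. All curves in $N(c)$ disappear, except possibly $c^+$, and none is created. So $\Phi$ does not increase. The closed surface $N(c)\cup N'(c)$ is embedded in $S^3$, hence orientable. Therefore the orientation of the new surface agrees with that of $F$ outside $N(c)$, and the sequence is unchanged.

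In every case, the old and new surfaces differ by an embedded sphere $E(c)\cup E'(c)$ or torus $N(c)\cup N'(c)$. The function $u$ changes only on the side of this surface away from $\bdy V$. The nontrivial curves are not on that side, because they lie in the connected surface $F'-E'(c)$ or $F-E(c^+)$, respectively, which reaches $\bdy V$. So levels are preserved. Types and weights are preserved by construction.

A swap at $c\in\calI$ removes only curves whose disks in $F'$ meet $e$ in the set $E'(c)\cap e$. In each larger disk, it replaces that set by another of the same size. So Move I preserves $\Phi$, and Move III destroys exactly the stated cluster.

It remains to see that Move I preserves the sequence. This is clear if $m=0$. If $m=1$, then $E(c)\cup E'(c)$ bounds a ball in $V$ that misses $F'-E'(c)$ and meets $e$ in one arc. The swap slides one intersection along this arc and keeps its sign.
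\end{proof}

By repeatedly swapping $F'$ at curves of $\calI$, without changing $F$, we reach a minimal surface $F''$ that meets $F$ in no trivial curves. Call it a \emph{reduction} of $F'$. Lemma \ref{lem:levels}(d), applied to $F$ and $F''$, shows that we always have
\begin{equation}\label{eq:balance}
w(G_j)=w(G'_j).
\end{equation}
For the reduced pair, a level $j$ is occupied exactly when $u$ passes between $j-1$ and $j$ somewhere along $e$. So the occupied levels always form an interval.

Say that the level $M$ is \emph{paired} if it is occupied, $G'_M$ contains no trivial curves, and the following holds: when the points of $e\cap(G_M\cup G'_M)$ are grouped along $e$ as first and second, third and fourth, and so on, each pair has one point on each surface.

\begin{lem}\label{lem:bound}
We have $d\le\Phi+L$. If $M\ge1$ and $M$ is paired, then $d\le\Phi+L-1$.
\end{lem}

\begin{proof}
Apply moves until no trivial curves remain. This takes at most $\Phi$ steps and preserves $L$. Then pass from $F'$ to $F$ through the surfaces $P_t$, using Lemma \ref{lem:levels}. The surfaces $P_t$ and $P_{t-1}$ have the same sequence unless $t$ is occupied, so this takes at most $L$ steps.

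If $M$ is paired, it stays paired, since the moves change neither $G'_M$ nor $G_M\cap e$. If also $M\ge1$, then $u$ starts below $M$ on $e$. Once the trivial curves are gone, each pair of points therefore bounds a subarc on which $u=M$. This subarc has no other intersections, and its two ends have the same sign. So $P_M$ and $P_{M-1}$ have the same sequence, which saves a step.
\end{proof}

\subsection{Saving the Last Step}

We now know that $d\le h$. The next two lemmas will let us save a step at the highest level in all cases.

\begin{lem}\label{lem:top}
Suppose $G_M$ contains no trivial curves and is not all of $F$.
\begin{enumerate}[(a)]
\item If $M$ is not occupied, then some spanning surface with sequence $\Seq(F')$ meets $F$ in fewer curves than $F'$ does.
\item If $G'_M\cap e$ is a cluster, then $d\le\Phi+L-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $P_{M-1}=(F'-G'_M)\cup G_M$ is embedded, because $G_M$ meets $F'$ only in nontrivial curves. It differs from the corresponding surface for a reduction of $F'$ only by replacing disks with disks of equal weight. By Lemma \ref{lem:levels}, it consists of a minimal spanning surface $\widehat F$ and closed surfaces that miss $e$. Push $\widehat F$ to its negative side. By \eqref{eq:model}, it is then disjoint from $F'$, and it meets $F$ only in copies of curves outside $G'_M$. Since $G_M\ne F$, at least one curve has been lost. If $M$ is not occupied, then $\Seq(\widehat F)=\Seq(F')$ by \eqref{eq:balance}. This proves (a).

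In (b), if $L=1$ then $\Seq(\widehat F)=\Seq(F)$, so $d\le1\le\Phi+L-1$. Suppose $L\ge2$, so that $M-1$ is occupied. By \eqref{eq:model}, of two adjacent blocks of $\widehat F$, the one on the positive side of $F$ has the higher level, by one. Hence, up to a common constant, the levels on $\widehat F$ are the old levels on $F'-G'_M$ and are $M-1$ on $G_M$. The pair $F,\widehat F$ thus has $L-1$ occupied levels and at most $\Phi-1$ clusters. Lemma \ref{lem:bound} gives $d\le1+(\Phi-1)+(L-1)$.
\end{proof}

\begin{lem}\label{lem:orbit}
Suppose $M\ge1$, $m\ge2$, and $c$ is a terminal curve with $E'(c)\cap e=G'_M\cap e$. Then every trivial curve in $G'_M$ lies in $E'(c)$. If $b\in\calI$ lies in $G_M$ and its orbit under $\rho$ ends at $c$, then $b=c$.
\end{lem}

\begin{proof}
A trivial disk in $G'_M$ has weight $m$, so it meets $E'(c)$. As $c$ is terminal, it lies in $E'(c)$.

Suppose the orbit is $b=c_1,\ldots,c_r=c$, with $r\ge2$. These curves are distinct. By \eqref{eq:balance}, the disk $E(b)$ contains all of $G_M\cap e$. So the disjoint disks $E(c_i^+)$, for $i<r$, lie outside $G_M$. Consequently
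$$S=E(b)\cup\bigcup_{i<r}\bigl(N'(c_i)\cup N(c_i)\bigr)\cup E(c)$$
is an embedded sphere with $S\cap G_M=E(b)$. It bounds a ball $\beta$ in the interior of $V$.

Form a reduction $F''$ of $F'$, starting with the swap at $c$. By the first paragraph, its part $G''_M$ of level $M$ is obtained from $G'_M$ by replacing a slight enlargement of $E'(c)$ with a pushed copy of $E(c)$. For the same reason, $G''_M$ is disjoint from $S$.

Let $U$ be the open set where the function $u$ of the pair $F,F''$ equals $M$. It misses $F$, and its frontier is $G_M\cup G''_M$. The connected set $S-E(b)$ misses this frontier and contains $E(c)\subset F$. Hence $S$ misses $U$. The closure of each component of $U$ contains a block, so it meets $\bdy V$ or contains a circle that is not nullhomotopic in $V$. No such component can lie in $\beta$. Thus $U\cap\beta$ is empty.

The arc $e$ starts outside both $\beta$ and $U$. It crosses $S$ exactly at its intersections with $E(b)$ and $E(c)$. It crosses the frontier of $U$ exactly at its intersections with $E(b)$ and the pushed copy of $E(c)$. So shortly after its first intersection with $E(b)\cup E(c)$, it lies in both $\beta$ and $U$, a contradiction.
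\end{proof}

\begin{prop}\label{prop:diameter}
Any two minimal sequences are joined by a chain of minimal sequences with at most $h-1$ steps.
\end{prop}

\begin{proof}
Suppose two minimal sequences have $d\ge h$. Realize them by surfaces $F$ and $F'$ with as few curves as possible. Interchanging the surfaces replaces each level $j$ by $1-j$, so we may assume $M\ge1$. By Lemmas \ref{lem:count} and \ref{lem:bound}, we have $\Phi+L=h$ and
\begin{equation}\label{eq:tight}
d=\Phi+L.
\end{equation}

Move I is unavailable by the choice of surfaces, so every trivial disk has weight at least $2$. If $w(G'_M)=0$, then \eqref{eq:balance} and Lemma \ref{lem:top}(a) contradict the choice of surfaces. If $w(G'_M)=1$, then $M$ is paired, and Lemma \ref{lem:bound} contradicts \eqref{eq:tight}. So by Lemma \ref{lem:count}, the set $G'_M\cap e$ is a cluster.

Now apply moves for as long as possible, but postpone the Move III that would destroy this cluster. Moves I and II preserve $d$, while Move III lowers $\Phi$ by one and $d$ by at most one. Since $d\le\Phi+L$ always holds, \eqref{eq:tight} persists. In particular, Moves I and II never destroy a cluster, and $G'_M\cap e$ remains a cluster.

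When we stop, the postponed move is the only one available. So $m=w(G'_M)\ge2$, the map $\rho$ has no fixed points, and there is a unique terminal curve $c$, which satisfies $E'(c)\cap e=G'_M\cap e$. By \eqref{eq:tight} and Lemma \ref{lem:top}(b), there is a trivial curve in $G_M$. (If $G_M=F$, then $c$ is one.) As $w(G_M)=m$, some $b\in\calI$ lies in $G_M$. Its orbit ends at $c$ by Lemma \ref{lem:cycles}, so $b=c$ by Lemma \ref{lem:orbit}.

Finally, make the postponed move. Equation \eqref{eq:tight} still holds, and $G'_M$ no longer contains a trivial curve. The points of $G_M\cap e$ lie on $E(c)$, and those of $G'_M\cap e$ lie on a pushed copy of $E(c)$. So $M$ is paired, and Lemma \ref{lem:bound} contradicts \eqref{eq:tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:shift}]
By Proposition \ref{prop:descent}, at most $|B|-h$ shortening steps take $B$ to a minimal sequence. By Proposition \ref{prop:diameter}, at most $h-1$ further steps take it to $A$. By Lemma \ref{lem:compatible}, the chain is monotone, and its steps between minimal sequences are shift moves.
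\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
There is nothing to prove if $h(\theta)=0$. Otherwise, fix a minimal sequence $A$. Theorem \ref{thm:main} gives $h_\pm(A)\le h_\pm(B)$ for every attainable $B$. So $h_\pm(\theta)=h_\pm(A)$, and these add up to $|A|=h(\theta)$.
\end{proof}

\section{Knotoids with Prescribed Sequences}\label{sec:examples}

\subsection{Shuffles}

A \emph{shuffle} of $A$ and $B$ is a list $s_1,\ldots,s_N$ of all their terms in which each sequence keeps its order. Treating signs as $\pm1$, let $u_i$ be the sum of the terms from $A$ minus the sum of the terms from $B$ among $s_1,\ldots,s_i$. The \emph{level} of $s_i$ is $\max\{u_{i-1},u_i\}$. The shuffle is \emph{good} if each level has at least as many terms from $B$ as from $A$. Note that a concatenation of good shuffles is good.

\begin{lem}\label{lem:shuffle}
If $h_\pm(A)\le h_\pm(B)$, then $A$ and $B$ have a good shuffle.
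\end{lem}

\begin{proof}
We use induction on $|B|$. We may assume $A$ is nonempty.

\case{Case 1: $|A|=|B|$.}

Alternate the terms as $a_1,b_1,a_2,b_2,\ldots$. If $a_i=b_i$, these two terms have the same level. A pair $(a_i,b_i)=(+,-)$ takes $u$ from some $2j$ to $2j+2$, with $a_i$ at level $2j+1$ and $b_i$ at level $2j+2$. A pair $(-,+)$ takes $u$ from some $2j+2$ to $2j$, with those two levels interchanged. Since $u_N=0$, the two kinds occur equally often for each $j$. So the shuffle is good.

\case{Case 2: $|A|<|B|$.}

By symmetry, assume $h_+(A)<h_+(B)$. If the first or last term of $B$ can be deleted without violating the hypothesis, we delete it, apply induction, and restore it. Otherwise both terms are $-$, and $h_-(A)=h_-(B)$. Let $g(i)$ be the number of minus signs among the first $i$ terms of $B$, less the corresponding number for $A$. Then $g(1)\ge0$ and $g(|A|)<0$, so $g(i)=0$ for some $1\le i<|A|$. Cut both sequences after $i$ terms and apply induction to each part.
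\end{proof}

\subsection{Realizing a Shuffle}

\begin{lem}\label{lem:realize}
If $A$ and $B$ have a good shuffle, there is a knotoid for which $A$ is minimal and $B$ is attainable. If $u_i=u_j$ for some $i<j$, and the terms from $A$ among $s_{i+1},\ldots,s_j$ add up to $r\ne0$, then we can also arrange that $J_r\ne0$.
\end{lem}

\begin{proof}
Let $\Delta=[\min u_i-\frac14,\max u_i+\frac14]\times[0,1]$. Write the exterior of an unknot $C$ as $V=\Delta\times\R/\Z$, with coordinates $(x,y,t)$, so that the meridians of $C$ are the circles over $\bdy\Delta$. Choose a smooth nondecreasing function $f$ that equals $j$ on $[j-\frac14,j+\frac14]$ for each integer $j$. Our spanning disks will be
$$D=\{t=0\}\qquad\text{and}\qquad D'=\{t=f(x)\},$$
with increasing $t$ as the positive direction. Both miss the \emph{boxes}
$$R_j=[j-\tfrac14,j+\tfrac14]\times[0,1]\times[\tfrac14,\tfrac34].$$

Give each term from $A$ its own \emph{partner} from $B$ of the same level. Choose distinct numbers $y_1,\ldots,y_N\in(0,1)$ so that partners have adjacent values below $\frac12$ and all other terms have values above $\frac12$. Let $\sigma_i$ be the strand from $R_{u_{i-1}}$ to $R_{u_i}$ over the line $y=y_i$, given by $t=f(x)+\frac12$ if $s_i$ comes from $A$ and by $t=\frac12$ if it comes from $B$. In the first case, $\sigma_i$ misses $D'$ and crosses $D$ once, with sign $s_i$. In the second, it misses $D$ and crosses $D'$ once, with sign $s_i$.

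Let $p_0=(-\frac18,1,\frac12)$ and $p_1=(u_N+\frac18,1,\frac12)$. Call a properly embedded arc from $p_0$ to $p_1$ \emph{admissible} if it runs through $\sigma_1,\ldots,\sigma_N$ in order and otherwise stays in the boxes. An admissible arc defines a knotoid with $\Seq(D)=A$ and $\Seq(D')=B$.

View $V$ as a thickened annulus, with $p_0$ and $p_1$ over different boundary circles and with $D$ over a shortcut. The state sum $\laa\Gamma\raa$ then makes sense for any framed tangle $\Gamma$ with endpoints $p_0$ and $p_1$, closed components being allowed. It is invariant under isotopy relative to $\bdy V$ and satisfies the Kauffman relations. A change of framing multiplies it by a power of $-q^3$. Put $n=|A|$, and call $\Gamma$ \emph{full} if $z^n$ and $z^{-n}$ both have nonzero coefficients. By the span bound of Section \ref{sec:invariants}, $A$ is minimal for any full admissible arc.

We first build a full tangle $\Gamma_0$, which need not be admissible. All of the ends in a box lie on the boundary of its middle rectangle, where $t=\frac12$. In these rectangles, join the ends of partners by short arcs. Each box has an even number of remaining ends, and we join them in pairs by disjoint arcs in the part $y>\frac12$ of its rectangle.

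Each pair of partners now forms a closed curve that lies over the boundary of a thin disk in $\Delta$ and winds once around $\R/\Z$. Over that disk, it is isotopic to a circle $\{\mathrm{pt}\}\times\R/\Z$. The rest of $\Gamma_0$ is an arc and some trivial circles in $\{y>\frac12,\ t=\frac12\}$. So, apart from trivial circles, $\Gamma_0$ has a diagram in which a radial arc passes entirely over or entirely under $n$ concentric circles. Its polynomial is a nonzero element of $\Z[q^{\pm1}]$ times $(qz^{\pm1}+q^{-1}z^{\mp1})^n$. Thus $\Gamma_0$ is full.

Giving $\nu$ half-twists to two parallel strands of a tangle $\Gamma$ changes its polynomial to
\begin{equation}\label{eq:twist}
q^\nu\bigl(\laa\Gamma\raa+\lambda_\nu\laa\Gamma^*\raa\bigr),\qquad\lambda_\nu=\frac{(-q^{-4})^\nu-1}{-q^2-q^{-2}},
\end{equation}
where $\Gamma^*$ has a cup and a cap in place of the two strands. The elements $\lambda_\nu$ are distinct. In a collar of the boundary of each middle rectangle, insert twist regions between neighboring strands of $\Gamma_0$. Choose them so that the product of the corresponding transpositions carries the pairing of ends in $\Gamma_0$ to the pairing in an admissible arc. Whenever the numbers $\nu_1,\nu_2,\ldots$ of half-twists are all odd, the result is admissible. By \eqref{eq:twist}, the product of its $z^n$ and $z^{-n}$ coefficients is, up to a unit, a fixed polynomial in $\lambda_{\nu_1},\lambda_{\nu_2},\ldots$ with nonzero constant term. Each variable ranges over an infinite set, so some odd choice gives a full admissible arc.

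For the last statement, note that the strands following $\sigma_i$ and $\sigma_j$ lie in the same box. (For $i=0$, take the strand leaving $p_0$.) Adding full twists between them keeps the arc admissible. By \eqref{eq:twist}, the arc stays full for all but at most two numbers of twists. So there are two full admissible arcs that differ by changing one crossing between these strands. That crossing has index $r$, so one of the two arcs has $J_r\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The inequalities are necessary by Theorem \ref{thm:sum}, and sufficient by Lemmas \ref{lem:shuffle} and \ref{lem:realize}.
\end{proof}

\subsection{Sharpness}

We use exponents for repeated terms. The argument for part (a) below adapts the one in the proof of \cite[Theorem 1.8]{Lin20}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $s=1$ for (a) and $s=2$ for (b), and put $p=h-s$. Shuffle $(+^p,-^s)$ with $(-^s,+^p)$ as follows. Take the plus signs of the first sequence. Then take, $s$ times, a minus sign of the second followed by one of the first. Finish with the plus signs of the second. This shuffle is good, and $u_p=u_{p+2s}$. By Lemma \ref{lem:realize}, there is a knotoid of height $h$, with $J_{-s}\ne0$, for which both sequences are minimal. Each of its diagrams has a crossing of index $-s$.

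For (a), take $A=(-,+^{h-1})$ and $B=(+^{\ell-1},-)$. The latter is attainable, because twisting a shortcut around $v_0$ adds a sign to the front of its sequence. Every sequence $X$ in a monotone chain from $B$ to $A$ has exactly one minus sign. Let $i(X)$ be the number of terms before it.

Suppose $X$ and $Y$ are neighbors in the chain. Two disjoint spanning disks can be taken to be fibers of a product structure $V=\Delta\times\R/\Z$ as above, so $X$ and $Y$ come from disjoint shortcuts of a single diagram. Consider the loop at a crossing of index $-1$. For each shortcut, it must contain the negative intersection and no positive one. So $u=i(X)-i(Y)$ at the start of the loop, and Lemma \ref{lem:compatible} gives $|i(X)-i(Y)|\le1$. Since $i(B)-i(A)=\ell-1$, the chain has at least $\ell-1$ steps.

For (b), Theorem \ref{thm:sum} shows that each minimal sequence has exactly two minus signs. A crossing of index $-2$ forces them to be consecutive. So every minimal sequence has the form $X_i=(+^i,-,-,+^{p-i})$. A shift move that deletes $(-,+)$ from $X_i$ and inserts $(+,-)$ leaves $i$ or $i+1$ plus signs before the surviving minus sign. If its result is minimal, that result is therefore $X_i$ or $X_{i+1}$. The other nontrivial shift moves between minimal sequences are the inverses of these. Hence at least $p=h-2$ moves are needed to pass from $X_0$ to $X_p$.
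\end{proof}

\end{document}
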